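\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dbs}{\overline{\dim}_B\,}
\newcommand{\dbi}{\underline{\dim}_B\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fast Tangents]{Fast Tangents and Quasi-Assouad Dimension: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 28A78}
\keywords{Quasi-Assouad dimension, weak tangents, covering numbers}

\begin{abstract}
A short proof is given of the theorem of Garc\'{\i}a and Hare which bounds the quasi-Assouad and quasi-lower Assouad dimensions of a set by dimensions of its fast tangents. All four of its inequalities are read off from one two-sided covering estimate. The proof also allows a weaker growth condition on the magnifications, and we show that this condition is sharp for the quasi-Assouad dimension.
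\end{abstract}

\maketitle

\section{Introduction}

The Assouad and lower-Assouad dimensions record the largest and smallest rates at which the local covering numbers of a set can grow; see \cite{Fr, Fr2}. Their `quasi' versions, which originate in the work of L\"u and Xi \cite{LX}, test only those pairs of scales which are separated by a power. In this note we give a simple proof of the main result of Garc\'{\i}a and Hare \cite{GH}, which relates these dimensions to tangents.

We start with the definitions. Balls are closed, and $N_r(A)$ denotes the smallest number of balls of radius $r$ that cover a bounded set $A\subseteq\rr^d$. The box dimensions $\dbs A$ and $\dbi A$ are the upper and lower limits of $\log N_r(A)/\log(1/r)$ as $r\to0$. For a non-empty bounded set $E$ and $0<\delta<1$, let $\overline{h_E}(\delta)$ be the infimum of the $\alpha\ge0$ for which there are $c>0$ and $b\in(0,1]$ such that
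\[
N_r(E\cap B(x,R))\le c\,(R/r)^\alpha
\qquad\text{whenever } x\in E,\quad 0<r\le R^{1+\delta},\quad R\le b.
\]
Let $\underline{h_E}(\delta)$ be the supremum of the $\alpha\ge 0$ for which the same holds with the covering inequality reversed, again for every centre $x\in E$. We call $r\le R^{1+\delta}$ the \emph{gap condition}. It weakens as $\delta$ decreases, and the quasi-Assouad and quasi-lower Assouad dimensions are the monotone limits
\[
\dim_{qA}E=\lim_{\delta\to0}\overline{h_E}(\delta)=\sup_\delta\overline{h_E}(\delta),
\qquad
\dim_{qL}E=\lim_{\delta\to0}\underline{h_E}(\delta)=\inf_\delta\underline{h_E}(\delta).
\]
Both lie in $[0,d]$. Taking $\delta=0$ instead gives the Assouad and lower-Assouad dimensions.

Mackay and Tyson \cite[Prop.~6.1.5]{MT} showed that passing to a weak tangent cannot raise the Assouad dimension. Fraser \cite[Prop.~7.7]{Fr} allowed bi-Lipschitz magnifications and obtained a counterpart for the lower-Assouad dimension. Garc\'{\i}a and Hare showed that the first of these results fails for the quasi-Assouad dimension, but that analogues of both hold when the tangent is approached at a polynomial rate. An account of lower bounds of this kind, including bounds for the Assouad spectrum, can be found in \cite[Sec.~5.3]{Fr2}.

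The theorem of \cite{GH} consists of four inequalities, proved there by four arguments. Each selects extremal scales for the tangent, carries them back to the original set, and checks the gap condition for the resulting pair. In Section \ref{sec:tangents} we dispose of the gap condition at the outset, by exchanging it for a factor $r^{o(1)}$ in the covering estimates. In this form the estimates hold for all pairs of small scales, and they pass directly to the tangent. No extremal scales have to be chosen, and the four inequalities become special cases of one estimate.

The ingredients have precedents. The upper estimate with a factor $r^{-o(1)}$ is proved by Orgov\'anyi and Rutar \cite[Sec.~2.2]{OR} in their study of two-scale branching functions, and the comparison of covers of a set with covers of its tangent is the one underlying \cite{MT, Fr, GH}. Our contribution is to combine them, together with the corresponding lower estimate, into a single argument. Everything needed is proved below.

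In Section \ref{sec:further} we show that the growth condition produced by this argument, which is weaker than that of \cite{GH}, cannot be relaxed further.

\section{Quasi-Assouad dimension and Fast tangents}\label{sec:tangents}

Throughout, $Q=[0,1]^d$. For compact sets $X,Y\subset\rr^d$ write
\[
p_H(X,Y)=\sup_{x\in X}\inf_{y\in Y}\|x-y\|,
\qquad
\dist_H(X,Y)=\max\{p_H(X,Y),p_H(Y,X)\}.
\]

\begin{definition}[\cite{GH}]
Let $F,\hat F\subset\rr^d$ be non-empty and compact. Then $\hat F$ is a \emph{generalized fast tangent} of $F$ if there are maps $T_k:\rr^d\to\rr^d$ and positive numbers $a_k,b_k$ $(k\ge1)$, $C$ and $\epsilon$ such that
\[
a_k\|x-y\|\le\|T_kx-T_ky\|\le b_k\|x-y\|,
\qquad \sup_k b_k=\infty,\qquad \sup_k b_k/a_k<\infty,
\]
and
\begin{equation}\label{fast}
\dist_H(T_k(F)\cap Q,\hat F)\le Cb_k^{-\epsilon}\qquad\text{for all }k.
\end{equation}
\end{definition}

Two of the four inequalities require that the magnifications do not skip too many scales. We will use the following condition: there are constants $C',M\ge1$ such that
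\begin{equation}\label{growth}
b_{k+1}\le C'b_k^{M}\qquad\text{for all }k.
\end{equation}
With $M=1$, the next result is the theorem of Garc\'{\i}a and Hare (Theorem 6 in the arXiv version of \cite{GH}).

\begin{theorem}\label{main}
Let $\hat F$ be a generalized fast tangent of $F$.

(i) We have $\dbi\hat F\le\dim_{qA}F$. If \eqref{growth} holds, then also
\[
\dim_{qA}\hat F\le\dim_{qA}F.
\]

(ii) Suppose that $\hat F$ meets the interior of $Q$. Then $\dim_{qL}F\le\dbs\hat F$. Suppose further that \eqref{growth} holds and that, for some $\theta>0$, every $x\in\hat F$ and $R\in(0,1]$ admit a point $y\in\hat F$ with $B(y,\theta R)\subseteq B(x,R)\cap Q$. Then
\[
\dim_{qL}F\le\dim_{qL}\hat F.
\]
\end{theorem}

Notation: $X\lesssim Y$ means that $X/Y$ is bounded by a constant depending only on $d$, $\sup b_k/a_k$ and $\theta$, while $X\approx Y$ means $X\lesssim Y\lesssim X$.

We use three elementary properties of covering numbers of bounded sets:
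\begin{gather}
N_r(A)\le N_{r'}(A)\le(3r/r')^dN_r(A)\quad\text{if }0<r'\le r,\label{doubling}\\
N_r(A)\lesssim N_r(A')\quad\text{if }p_H(A,A')\le r,
\qquad\qquad N_r(T_kA)\approx N_{r/b_k}(A).\label{stable}
\end{gather}
Here \eqref{doubling} is the usual volume bound. It gives \eqref{stable}, because doubling the radii turns an $r$-cover of $A'$ into a cover of $A$, and because $N_{2r/a_k}(A)\le N_r(T_kA)\le N_{r/b_k}(A)$.

The following lemma is the only place where the gap condition appears.

\begin{lemma}\label{loss}
Let $E\subset\rr^d$ be non-empty and bounded, and let $s,t\ge0$. Then
\begin{align*}
\dim_{qA}E\le s\quad&\Longleftrightarrow\quad N_r(E\cap B(x,R))\le r^{-o(1)}(R/r)^s,\\
\dim_{qL}E\ge t\quad&\Longleftrightarrow\quad N_r(E\cap B(x,R))\ge r^{o(1)}(R/r)^t.
\end{align*}
Here $o(1)$ means that, for each $\eta>0$, the inequality holds with $\eta$ in its place for all $x\in E$ and $0<r\le R$, once $R$ is small enough.
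\end{lemma}

\begin{proof}
Fix $0<\delta<1$ and put $A=E\cap B(x,R)$. For \emph{any} $r\le R\le1$, the pair $(r^{1+\delta},R)$ satisfies the gap condition. So if $\dim_{qA}E\le s$ and $R$ is small, then
\[
N_r(A)\le N_{r^{1+\delta}}(A)\le c\,(R/r^{1+\delta})^{s+\delta}\le c\,r^{-\delta(s+2)}(R/r)^s.
\]
Likewise, if $\dim_{qL}E\ge t>\delta$ and $R$ is small, then \eqref{doubling} gives
\[
N_r(A)\ge3^{-d}r^{\delta d}N_{r^{1+\delta}}(A)\ge c'\,r^{\delta d}(R/r)^{t-\delta}\ge c'\,r^{\delta(d+1)}(R/r)^t.
\]
The constants $c,c'>0$ do not depend on $x,r,R$, and $\delta$ is arbitrarily small. This proves the forward implications, the case $t=0$ being trivial.

Conversely, the gap condition says that $1/r\le(R/r)^{(1+\delta)/\delta}$. Under it, $r^{-o(1)}$ is at most $(R/r)^{o(1)}$. Hence the two estimates give $\overline{h_E}(\delta)\le s$ and $\underline{h_E}(\delta)\ge t$, respectively, for every $\delta$.
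\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=\dim_{qA}F$, $t=\dim_{qL}F$, $D=1+\diam\hat F$ and $r_k=4Cb_k^{-\epsilon}$. We claim that, uniformly over $y\in\hat F$ and $r_k\le r\le R\le D$,
\begin{equation}\label{key}
b_k^{-o(1)}(R/r)^t\ \le\ N_r(\hat F\cap B(y,R))\ \le\ b_k^{o(1)}(R/r)^s
\qquad\text{as }b_k\to\infty,
\end{equation}
where the lower bound is asserted only when $B(y,R)\subseteq Q$.

The distance in \eqref{fast} is at most $r/4$, so we may choose $z\in F$ with $\|T_kz-y\|\le r/4$. Let
\[
A=\hat F\cap B(y,R),\qquad A^-=F\cap B(z,R/(2b_k)),\qquad A^+=F\cap B(z,2R/a_k).
\]
Each point of $A$ is within $r/4$ of some $T_kw$ with $w\in F$. Then $\|T_kw-T_kz\|\le2R$, so $w\in A^+$. In the other direction, $T_kA^-\subseteq B(y,3R/4)$. If $B(y,R)\subseteq Q$, each point of $T_kA^-$ is therefore within $r/4$ of a point of $\hat F$, and that point belongs to $A$. By \eqref{doubling} and \eqref{stable},
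\begin{equation}\label{sandwich}
N_{r/(2b_k)}(A^-)\lesssim N_r(A)\lesssim N_{2r/a_k}(A^+).
\end{equation}
At both ends of \eqref{sandwich} the ratio of the two radii is $R/r$, the larger radius is at most $2D/a_k\to0$, and the smaller is at least $2Cb_k^{-1-\epsilon}$. Thus Lemma \ref{loss}, applied to $F$, gives \eqref{key}.

\emph{Box dimensions.} Take $r=r_k$ along a subsequence with $b_k\to\infty$, so that $b_k^{o(1)}=r_k^{-o(1)}$. With $R=D$, the upper bound in \eqref{key} reads $N_{r_k}(\hat F)\le r_k^{-s-o(1)}$, whence $\dbi\hat F\le s$. If $\hat F$ meets the interior of $Q$, fix a ball $B(y,R)\subseteq Q$ with $y\in\hat F$. The lower bound gives $N_{r_k}(\hat F)\ge r_k^{-t+o(1)}$, whence $\dbs\hat F\ge t$.

\emph{Quasi-Assouad dimensions.} Assume \eqref{growth}. Given $r<r_1$, let $k$ be the first index with $r_k\le r$. Then $r<r_{k-1}$, so
\[
(4C/r)^{1/\epsilon}\le b_k\le C'b_{k-1}^M\le C'(4C/r)^{M/\epsilon}.
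\]
Hence \eqref{key} holds at all small scales $r$, with $r^{-1}$ in place of $b_k$. By Lemma \ref{loss}, its upper bound says that $\dim_{qA}\hat F\le s$. Finally, given $x\in\hat F$ and $r\le R\le1$, take $y$ as in (ii), noting that $\theta\le1$. Then \eqref{doubling} and the lower bound give
\[
N_r(\hat F\cap B(x,R))\gtrsim N_{\theta r}(\hat F\cap B(y,\theta R))\ge r^{o(1)}(R/r)^t,
\]
and Lemma \ref{loss} yields $\dim_{qL}\hat F\ge t$.
\end{proof}

\begin{remark}
The proof gives slightly more than was stated.
\begin{enumerate}
\item[a)] The upper bound in \eqref{key} uses only $p_H(\hat F,T_k(F))\le Cb_k^{-\epsilon}$. So part (i) holds under this one-sided hypothesis, that is, for the fast pseudo-tangents of \cite{GH}, as was also noted there.
\item[b)] The constants in \eqref{sandwich} are $O((b_k/a_k)^d)$, and they are absorbed by the factor $b_k^{o(1)}$. So bounded distortion may be replaced by the assumption that $b_k/a_k=b_k^{o(1)}$ as $b_k\to\infty$.
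\end{enumerate}
\end{remark}

\section{Sharpness of the growth condition}\label{sec:further}

This section is not needed for Theorem \ref{main}. It shows that, among lacunary sequences of magnifications, \eqref{growth} describes exactly those for which the second inequality in part (i) always holds. The building blocks are short arithmetic progressions, like those in the projection example of \cite{GH}.

\begin{proposition}
Suppose that $b_1\ge2$, that $b_{k+1}\ge3b_k$ for all $k$, and that \eqref{growth} fails for every $C'$ and $M$. Then there is a compact set $F\subset[0,1]$ with a generalized fast tangent $\hat F$, given by similarities of ratios $b_k$, such that
\[
\dim_{qA}F=0\qquad\text{and}\qquad\dim_{qA}\hat F=1.
\]
\end{proposition}

\begin{proof}
Choose $k_1<k_2<\cdots$ with $b_{k_j+1}\ge b_{k_j}^{\,j}$. Put $n_j=\lceil b_{k_j}\rceil$ and $A_j=\{i/n_j^2:i=0,\dots,n_j\}$, and define
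\[
\hat F=\bigcup_jA_j,\qquad
G_k=\{0\}\cup\bigcup_{j:\,k_j<k}A_j,\qquad
F=\{0\}\cup\bigcup_kb_k^{-1}(1+G_k).
\]
Both $F$ and $\hat F$ are compact subsets of $[0,1]$. The intervals $[1/b_k,2/b_k]$ are disjoint, so the maps $T_kx=b_kx-1$ satisfy $T_k(F)\cap[0,1]=G_k$. Since $A_j\subseteq[0,1/b_k]$ whenever $k_j\ge k$, we have $\dist_H(G_k,\hat F)\le1/b_k$. Thus $\hat F$ is a generalized fast tangent of $F$.

With $R=1/n_j$ and $r=R^2$, the set $A_j$ shows that $N_r(\hat F\cap B(0,R))\ge n_j/3=R/(3r)$. Hence $\dim_{qA}\hat F=1$.

For $k>k_1$, let $J$ be the largest index with $k_J<k$. Then
\[
\#G_k\le1+2\sum_{j\le J}b_{k_j}\le4b_{k_J}\le4b_k^{1/J},
\]
and $J\to\infty$ with $k$, so $\#G_k=b_k^{o(1)}$. Only $O(\log(1/r))$ indices satisfy $b_k\le1/r$, and the part of $F$ coming from the other indices lies in $[0,2r]$. Therefore
\[
N_r(F)\le1+\sum_{k:\,b_k\le1/r}\#G_k\le r^{-o(1)},
\]
and Lemma \ref{loss} with $s=0$ gives $\dim_{qA}F=0$.
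\end{proof}

\end{document}
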